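\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Pk}{\mathbb P_k}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\Ov}{\mathcal O}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\bV}{\mathbf V}
\newcommand{\hJ}{\widehat J}
\newcommand{\tw}{\widetilde w}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dist}{\operatorname{dist}}

\title{Stability and convergence of discontinuous Galerkin methods\\
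on overset grids for symmetric hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study discontinuous Galerkin methods for linear symmetric hyperbolic systems
on overlapping, nonmatching grids that exchange data only through the numerical
flux. For an overlap of fixed width, we prove $L^2$ stability uniformly in the
meshsize and convergence of order $k+\frac12$, in every space dimension and for
every polynomial degree $k$. The result holds for the standard upwind method
when the faces near the overlap are uniformly noncharacteristic. It holds for
every system once a jump penalty of any fixed strength is added on the
remaining faces. This distinction cannot be removed: for two-dimensional
acoustics, we exhibit two grids on which the plain upwind method amplifies data
by a factor of at least $c\,h^{-1/4}$. The proof uses a projected, weighted test
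function, and needs neither cut cells nor a volume coupling of the grids.
\end{abstract}

\section{Introduction}

This work concerns hyperbolic problems that are discretized on several
independently generated grids. Let $\Omega$ be a bounded Lipschitz polytope in
$\R^d$ or a flat torus, with $d\ge1$. We seek $U:\Omega\times(0,T)\to\R^m$ such
that
\begin{equation}\label{model}
\begin{cases}
\partial_tU+\A U=f&\text{in }\Omega\times(0,T),\\
(\Phi-A_n)U=0&\text{on }\partial\Omega\times(0,T),\\
U=U_0&\text{at }t=0,
\end{cases}
\qquad \A:=\sum_{\nu=1}^dA_\nu(x)\partial_\nu+A_0(x).
\end{equation}
The matrices $A_1,\dots,A_d$ are symmetric and Lipschitz continuous, $A_0$ is
bounded, $A_n:=\sum_\nu n_\nu A_\nu$, and $\Phi$ is a dissipative boundary flux,
see \eqref{bc}.

In an overset, or Chimera, method \cite{Steger,CH}, the domain is covered by
overlapping grids. Each grid takes the data on its artificial boundary from
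another grid, called the donor. Discontinuous Galerkin (DG) methods fit this
approach well, since the donor solution can simply be inserted in the upwind
flux \cite{Galbraith}. However, the resulting scheme has no evident energy
estimate. The flux that enters one grid is not removed from the other, and the
energy in the overlap is counted twice.

The stability question is as old as the method. For difference schemes it has
been studied on model configurations, see \cite{Starius,OP,ABH}, and
time-stable summation-by-parts couplings are available for one-dimensional
systems \cite{Sharan}. Closest to our work are three more recent papers.
Kopriva, Nordstr\"om, and Gassner \cite{KNG} proved well-posedness of the
continuous overset problem with characteristic coupling in one dimension. In
several dimensions their energy argument gives no bound for this coupling, and
they replace it by a penalized one. Kopriva, Winters, and Nordstr\"om \cite{KWN}
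analyzed the DG spectral element method in one dimension. They obtained bounds
for a fixed degree and mesh, and pointed out the stabilizing role of upwinding.
Glaubitz, Lampert, Winters, and Nordstr\"om \cite{GLWN} built energy-stable
one-dimensional schemes from sub-cell operators. To our knowledge, it has
remained open whether the flux-coupled DG method is stable uniformly in the
meshsize for multidimensional systems on general grids.

Our starting point is an idea used by Beir\~ao da Veiga, Dassi, and G\'omez
\cite{BDG} for a time-DG discretization of advection--diffusion on one grid.
They leave the scheme unweighted and test it with
$\Pi(\varphi u_h)+\theta u_h$, where $\varphi$ is a weight and $\Pi$ is an $L^2$
projection. The jump dissipation produced by one summand absorbs the projection
error produced by the other; see \cite{AM} for an earlier use of projected
weights in DG methods. Here $\varphi$ is a partition of unity in space, and the
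$\theta$-term is built from the mismatch between the grids. Our contributions
are the following.

\begin{itemize}
\item We construct an inner product, uniformly equivalent to that of $L^2$, in
which the overset DG operator is dissipative up to a bounded term
(Theorem~\ref{thm:main}). The dimension, the degree, the number of grids, and
their relative position are arbitrary. The donor values may be obtained by
pointwise interpolation.

\item No change to the standard upwind method is needed if the faces near the
overlap are uniformly noncharacteristic. On the other faces near the overlap, we
penalize the jumps of the solution and of its normal derivatives, in the manner
of a ghost penalty \cite{Burman}.

\item We deduce the stability of implicit and explicit time integrators, and an
error estimate of order $k+\frac12$. This is the classical order on a single
unstructured grid \cite{JP}.

\item We show that upwinding alone does not give uniform stability in general
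(Theorem~\ref{thm:counter}).
\end{itemize}

Our bounds contain a factor $e^{Ct/\delta}$, where $\delta$ measures the width
of the overlap. They are therefore results for fixed $\delta$ and finite time.
They say nothing useful about overlaps that are only a few cells wide. We also
assume that the grids do not move and that the overlap stays away from
$\partial\Omega$.

Section~\ref{sec:cont} introduces the overset problem and its continuous
stability. Section~\ref{sec:method} describes the method and states the main
results. Stability is proved in Section~\ref{sec:stab} and convergence in
Section~\ref{sec:conv}. Section~\ref{sec:counter} contains the counterexample,
and Section~\ref{sec:concl} lists some questions that remain open.

\section{Basic notation and overset formulation of the problem}\label{sec:cont}

We write $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ for the $L^2(D)$ inner product and
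norm, and omit $D$ when it is the whole domain of the functions. The space of
$\R^m$-valued polynomials of total degree at most $k$ is $\Pk$. The formal
adjoint of $\A$ is $\A^*z=-\sum_\nu\partial_\nu(A_\nu z)+A_0^\top z$, and
$A_n^\pm:=\frac12(|A_n|\pm A_n)$. The matrix field $\Phi$ is bounded and, for
some $c_\Phi>0$,
\begin{equation}\label{bc}
z\cdot(\Phi-\tfrac12A_n)z\ge c_\Phi|\Phi^\top z|^2\qquad\forall z\in\R^m .
\end{equation}
Examples are the inflow condition, for which $\Phi=A_n^+$, and the upwind flux
at an acoustic wall.

Let $\Omega_1,\dots,\Omega_M$ be open subsets that cover $\Omega$. Functions on
$\Omega_i$ are extended by zero. The artificial boundaries and the overlap are
\[
\Gamma_i:=\partial\Omega_i\setminus\partial\Omega,\qquad
\Ov:=\bigcup_{i\ne j}\overline\Omega_i\cap\overline\Omega_j .
\]

\begin{assumption}[Overlap]\label{ass:overlap}
There are $\delta\in(0,1]$ and functions $\varphi_i:\overline\Omega\to[0,1]$,
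with Lipschitz constant at most $1/\delta$, such that $\sum_i\varphi_i=1$. Each
$\varphi_i$ vanishes outside $\overline\Omega_i$ and at distance less than
$\delta$ from $\Gamma_i$. Moreover, $\dist(\Ov,\partial\Omega)\ge2\delta$.
\end{assumption}

For $\bv=(v_1,\dots,v_M)$, we set $\|\bv\|^2:=\sum_i\|v_i\|_{\Omega_i}^2$ and
$\bar v:=\sum_j\varphi_jv_j$. The overset problem consists of \eqref{model} for
$u_i$ on each $\Omega_i$, with the characteristic coupling
\begin{equation}\label{coupling}
A_n^-(u_i-\bar u)=0\qquad\text{on }\Gamma_i .
\end{equation}
At a point of $\Gamma_i$ covered by only one other grid, $\bar u$ is the
solution on that grid. Thus, for two grids, \eqref{coupling} is the usual
coupling and the weights appear only in the analysis. Where several donors are
available, they are blended as in restricted Schwarz methods \cite{CS}.

Consider a smooth solution with $f=0$. The mismatch $w_i:=u_i-\bar u$ vanishes
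outside $\Ov$ and satisfies
\[
\partial_tw_i+\A w_i=-\sum_{j,\nu}(\partial_\nu\varphi_j)A_\nu u_j
\ \text{ in }\Omega_i,\qquad A_n^-w_i=0\ \text{ on }\Gamma_i .
\]
We multiply this equation by $w_i$, and the equation for $u_i$ by
$\varphi_iu_i$. Integration by parts gives
\begin{equation}\label{contest}
\frac{d}{dt}\sum_i\Big((\varphi_iu_i,u_i)+\|w_i\|^2\Big)
\le C\delta^{-1}\|\bu\|^2 .
\end{equation}
Since $|\bar u|^2\le\sum_j\varphi_j|u_j|^2$, the sum on the left is equivalent
to $\|\bu\|^2$. So \eqref{contest} is a stability estimate in any dimension. The
difficulty in reproducing it is that the discrete mismatch does not belong to
the test space of either grid.

\section{Description of the method and main results}\label{sec:method}

\subsection{Mesh notation and assumptions}

Each $\Omega_i$ is the interior of the union of the closed elements of a mesh
$\T_i$. The sets $\Omega_i$ may depend on the meshsize $h$, so staircase
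boundaries are allowed. The boundary of each element is divided into flat
faces. A face is either shared by two elements of $\T_i$ or contained in
$\partial\Omega_i$.

\begin{assumption}[Mesh regularity]\label{ass:mesh}
There is $\varrho>0$ such that every element is a convex polytope of diameter at
most $h$ containing a ball of radius $\varrho h$, and every face contains a
$(d-1)$-dimensional ball of radius $\varrho h$.
\end{assumption}

No relation between the positions of different grids is assumed. We denote by
$\F_i$ the faces of $\T_i$ that do not lie on $\partial\Omega$, and by
$\F_i^o\subset\F_i$ those at distance less than $\delta$ from $\Ov$. We fix
points $x_K\in K$ and $x_F\in F$. The union of the elements adjacent to $F$ is
$\omega_F$.

\subsection{Discrete spaces and bilinear forms}

Let $k\ge0$. Let $V_i$ be the space of piecewise $\Pk$ functions on $\T_i$, let
$\Pi_i$ be the $L^2(\Omega_i)$ projection onto $V_i$, and let
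$\bV:=\prod_iV_i$. The operators $\A_h$ and $\A_h^*$ are $\A$ and $\A^*$ applied
elementwise.

\paragraph{Jumps.}
Each face carries a unit normal $n$, which points outward on $\partial\Omega_i$.
For $z\in V_i$ and $F\in\F_i$, let $z^-$ be the polynomial on the element that
$n$ points out of. Let $z^+$ be the polynomial on the other element, with
$z^+:=0$ if $F\subset\Gamma_i$. We set
\[
\{z\}:=\tfrac12(z^-+z^+),\qquad
J_{F,l}z:=h^l\partial_n^l(z^--z^+)|_F,\qquad J_Fz:=(J_{F,l}z)_{l=0}^k .
\]
For trial functions, the exterior state on $\Gamma_i$ comes from the donors. For
$\bv\in\bV$ and $F\in\F_i$, we define $\hJ_F\bv:=J_Fv_i$ if
$F\not\subset\Gamma_i$, and
\[
\hJ_{F,l}\bv:=h^l\Big(\partial_n^lv_i^--I_F\sum_j\varphi_j\,\partial_n^lv_j\Big)
\qquad\text{if }F\subset\Gamma_i .
\]
Here $I_F$ is a linear operator on bounded functions on $F$ that reproduces
$\Pk$ and satisfies $\sup_F|I_Fg|\le C_I\sup_F|g|$. It may be the identity or
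interpolation at nodes of $F$. At a point shared by several donor elements, any
one of them may be used.

\paragraph{Dissipation.}
For $F\in\F_i$, let $S_F$ be a symmetric matrix field with
$|A_n|\le S_F\le\gamma^*$, and let $\gamma_F\in[0,\gamma^*]$. We define the
symmetric operator $\Theta_F$ by
\[
(\Theta_FJ,J')_F:=\tfrac12(S_FJ_0,J_0')_F+\gamma_F\sum_{l=0}^k(J_l,J_l')_F .
\]
The \emph{standard upwind method} has $S_F=|A_n|$ and $\gamma_F=0$. The Rusanov
flux is obtained when $S_F$ is a multiple of the identity.

\begin{assumption}[Faces near the overlap]\label{ass:faces}
There is $\gamma_*>0$ such that each $F\in\F_i^o$, $1\le i\le M$, satisfies at
least one of the following conditions:
\begin{itemize}
\item[(D1)] $|A_n(x)z|\ge\gamma_*|z|$ for all $x\in F$ and $z\in\R^m$;
\item[(D2)] $(\Theta_FJ,J)_F\ge\gamma_*\|J\|_F^2$ for all $J$.
\end{itemize}
\end{assumption}

\begin{remark}[Methods covered]
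Condition (D2) can always be enforced by taking $\gamma_F\ge\gamma_*$. No penalty
is needed in the following cases, where the nonvanishing quantities are
understood to be bounded away from zero: one-dimensional systems with nonzero
speeds; advection across faces transversal to the flow; systems with $A_n$
invertible for all $n$, such as Maxwell's equations with hyperbolic divergence
cleaning \cite{Munz}; and $k=0$ with the Rusanov flux. In the last two cases the
grids are arbitrary.
\end{remark}

\subsection{The overset DG method}

For $\bv,\bz\in\bV$, let $\B(\bv,\bz):=\sum_i\B_i(\bv,z_i)$, where
\begin{equation}\label{form}
\B_i(\bv,z):=(\A_hv_i,z)
+\sum_{F\in\F_i}\Big((\Theta_F\hJ_F\bv,J_Fz)_F-(A_n\hJ_{F,0}\bv,\{z\})_F\Big)
+((\Phi-A_n)v_i,z)_{\partial\Omega_i\cap\partial\Omega}.
\end{equation}
The method reads: find $\bu:[0,T]\to\bV$ such that $u_i(0)=\Pi_iU_0$ and
\begin{equation}\label{scheme}
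(\partial_t\bu,\bz)+\B(\bu,\bz)=\sum_i(f,z_i)\qquad\forall\bz\in\bV .
\end{equation}
For the standard upwind method, the term on $\Gamma_i$ is
$(A_n^-(u_i-I_F\bar u),z_i)_F$, the weak form of \eqref{coupling}. We define
$L_h$ by $(L_h\bv,\bz)=\B(\bv,\bz)$.

The dissipation of a face of $\T_i$ is
\[
d_F(v,z):=(\Theta_FJ_Fv,J_Fz)_F\ \text{ if }F\in\F_i,\qquad
d_F(v,z):=((\Phi-\tfrac12A_n)v,z)_F\ \text{ if }F\subset\partial\Omega .
\]
We set $|\bz|_J^2:=\sum_i\sum_Fd_F(z_i,z_i)$, the inner sum running over all
faces of $\T_i$. The seminorm $|\bv|_{\hJ}$ is defined in the same way, with
$\hJ_F\bv$ in place of $J_Fv_i$.

\subsection{Main theoretical results}

The constants $c$, $c_0$, $C$, and those hidden in $\lesssim$, depend only on
$d$, $m$, $k$, $M$, $\varrho$, $C_I$, $\gamma_*$, $\gamma^*$, $c_\Phi$, and the
bounds on the coefficients. In particular, they do not depend on $h$, $\delta$,
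$T$, or the position of the grids.

\begin{theorem}[Stability]\label{thm:main}
Let Assumptions~\ref{ass:overlap}, \ref{ass:mesh}, and~\ref{ass:faces} hold.
There is $c_0>0$ such that, if $h\le c_0\delta$, there exists a symmetric
operator $H:\bV\to\bV$ satisfying, for all $\bv\in\bV$,
\begin{gather}
c\|\bv\|^2\le(H\bv,\bv)\le C\|\bv\|^2,\label{equiv}\\
\B(\bv,H\bv)\ge c\big(|\bv|_{\hJ}^2+|H\bv|_J^2\big)-C\delta^{-1}\|\bv\|^2.
\label{garding}
\end{gather}
\end{theorem}

\begin{corollary}[Continuous dependence and time stepping]\label{cor:stab}
Under the assumptions of Theorem~\ref{thm:main}, the solution of \eqref{scheme}
satisfies
\begin{equation}\label{dep}
\|\bu(t)\|^2+\int_0^t|\bu|_{\hJ}^2\,ds\lesssim
e^{Ct/\delta}\Big(\|U_0\|^2+\int_0^t\|f\|^2\,ds\Big).
\end{equation}
Moreover, a one-step method with stability function $R$ and step $\tau$
satisfies $\|R(-\tau L_h)^\ell\|\lesssim e^{C\ell\tau/\delta}$ for all
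$\ell\ge0$ in each of the following cases, with constants that also depend on
$R$:
\begin{itemize}
\item[(i)] $R$ is rational and A-stable, as for upwind-DG time stepping of any
degree, and $\tau\le c\delta$;
\item[(ii)] $R$ is the Taylor polynomial of $e^z$ of degree $3$ or $4$, and
$\tau\le ch$.
\end{itemize}
\end{corollary}

\begin{theorem}[A priori error estimate]\label{thm:err}
Under the assumptions of Theorem~\ref{thm:main}, let
$U\in C^1([0,T];L^2(\Omega))\cap L^\infty(0,T;W^{k+1,\infty}(\Omega))$ solve
\eqref{model}. Then, for $0\le t\le T$, with a constant that also depends on
$|\Omega|$,
\[
\max_i\|U(t)-u_i(t)\|_{\Omega_i}\lesssim
e^{Ct/\delta}\,h^{k+\frac12}\,\|U\|_{L^\infty(0,T;W^{k+1,\infty}(\Omega))}.
\]
\end{theorem}

The last result shows that Assumption~\ref{ass:faces} cannot be dropped.

\begin{theorem}[Upwinding alone is not sufficient]\label{thm:counter}
Consider the acoustic system on the two-dimensional torus and the standard
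upwind method with $k=0$. There is a sequence of pairs of grids with $h\to0$,
satisfying Assumptions~\ref{ass:overlap} and~\ref{ass:mesh} with fixed $\delta$
and $\varrho$, such that for every $T>0$ and all sufficiently small $h$
\[
\sup_{0\le t\le T}\|e^{-tL_h}\|\ge c_T\,h^{-1/4},\qquad c_T>0 .
\]
\end{theorem}

\section{Stability of the method}\label{sec:stab}

This section proves Theorem~\ref{thm:main} and Corollary~\ref{cor:stab}. We
assume $h\le\delta/20$ throughout; $c_0$ is fixed at the end.

\subsection{Some useful tools}

We use standard inverse and trace estimates for polynomials. In particular, for
$z\in V_i$,
\begin{equation}\label{inv}
\|J_Fz\|_F^2+d_F(z,z)\lesssim h^{-1}\|z\|_{\omega_F}^2,\qquad
\|A_nJ_{F,0}z\|_F^2+\|\Theta_FJ_Fz\|_F^2\lesssim d_F(z,z)\lesssim\|J_Fz\|_F^2,
\end{equation}
where the terms containing $J_F$ refer to $F\in\F_i$. Freezing the coefficients
at $x_K$ gives
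\begin{equation}\label{freeze}
\|(I-\Pi_i)\A_hz\|_K+\|(I-\Pi_i)\A_h^*z\|_K\lesssim\|z\|_K .
\end{equation}

Let $\T_i^o$ be the set of elements of $\T_i$ at distance at most $2h$ from
$\Ov$. For an element $K\in\T_i^o$ of any grid, let $B_K\subset B_K^+$ be the
open balls with center $x_K$ and radii $5h$ and $6h$. They lie within distance
$9h$ of $\Ov$, and the balls $B_K^+$ have bounded overlap. For a function $z$
that is piecewise polynomial on a grid $\T_j$ and on its exterior, we set
\[
\tn{z}_K:=h^{\frac{d-1}2}\sum_{|\alpha|\le k+1}h^{|\alpha|}
\sup_{B_K}|\partial^\alpha z|,
\]
with piecewise derivatives. For $z\in V_j$, we also set
\[
\sigma_K(z)^2:=\sum_{F\in\F_j,\ F\cap B_K\ne\emptyset}\|J_Fz\|_F^2,
\qquad\text{and note that}\qquad
\tn{z}_K+\sigma_K(z)\lesssim h^{-1/2}\|z\|_{B_K^+}.
\]

The first lemma says that a function with small jumps is close to a single
polynomial. Such a function can then be represented on every other grid.

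\begin{lemma}[Approximation on a ball]\label{lem:ball}
For $z\in V_j$ and $K\in\T_i^o$, there is $q\in\Pk$ with
$\tn{z-q}_K\lesssim\sigma_K(z)$. If $B_K\not\subset\Omega_j$, one can take
$q=0$.
\end{lemma}

\begin{proof}
Regard the exterior of $\Omega_j$ as one more cell, on which $z=0$. Any two
cells that meet $B_K$ are joined by a segment in $B_K$ that avoids the relative
boundaries of the faces and crosses faces transversally. The number of faces
meeting $B_K$ is bounded. Hence the difference of two polynomial pieces of $z$
is a signed sum of boundedly many polynomials $z^--z^+$, associated with faces
$F$ that meet $B_K$. Each of them is determined by $J_Fz$, through Taylor
expansion in the normal direction. Since $F$ contains a ball of radius
$\varrho h$, equivalence of norms and scaling give
$\tn{z^--z^+}_K\lesssim\|J_Fz\|_F$. Take for $q$ any piece of $z$ in $B_K$,
choosing the exterior one if it occurs.
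\end{proof}

On a noncharacteristic face, the upwind flux damps only $J_{F,0}z$, but the
equation passes this damping on to the higher jumps. We quantify this with a
compensating functional of the type used in \cite{SK,Villani}.

\begin{lemma}[Control of all jumps]\label{lem:face}
For each $F\in\F_i^o$, there is a symmetric bilinear form $G_F$ on $V_i$ such
that, for all $z,y\in V_i$,
\begin{gather}
|G_F(z,y)|\lesssim h\|J_Fz\|_F\|J_Fy\|_F,\label{Gbound}\\
G_F(z,y)+\|J_Fz\|_F^2\le C\big(d_F(z,z)+h\|y+\A_hz\|_{\omega_F}^2
+h\|z\|_{\omega_F}^2\big).\label{Gineq}
\end{gather}
\end{lemma}

\begin{proof}
If (D2) holds, take $G_F=0$. Otherwise (D1) holds. We drop the index $F$ from
the jumps and set
\[
A_F:=A_n(x_F),\qquad j_l:=\|J_lz\|_F,\qquad J_{k+1}:=0,\qquad
\mu^2:=h\|y+\A_hz\|_{\omega_F}^2+h\|z\|_{\omega_F}^2 .
\]
The polynomials $r^\pm:=y^\pm+\sum_\nu A_\nu(x_F)\partial_\nu z^\pm$ satisfy
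$h^{l+1}\|\partial_n^lr^\pm\|_F\lesssim\mu$. We apply $h^{l+1}\partial_n^l$ to
$r^--r^+$ and bound the tangential derivatives by an inverse estimate on $F$.
This gives
\[
hJ_ly=-A_FJ_{l+1}z+e_l,\qquad\|e_l\|_F\lesssim j_l+\mu\qquad(0\le l\le k).
\]
For constants $\epsilon_l>0$ to be chosen, define
\[
G_F(z,y):=h\sum_{l=0}^{k-1}\epsilon_l
\Big((J_ly,A_FJ_{l+1}z)_F+(J_lz,A_FJ_{l+1}y)_F\Big).
\]
By (D1) and the Young inequality, the $l$th term of $G_F(z,y)$ is at most
\begin{multline*}
\epsilon_l\big(-\gamma_*^2j_{l+1}^2+C(j_l+\mu)j_{l+1}
+Cj_l(j_{l+1}+j_{l+2}+\mu)\big)\\
\le-\tfrac12\gamma_*^2\epsilon_lj_{l+1}^2+j_{l+2}^2
+C_1(\epsilon_l+\epsilon_l^2)(j_l^2+\mu^2).
\end{multline*}
Set $\epsilon_k:=0$, and define the other constants by
$\frac12\gamma_*^2\epsilon_{l-1}:=2+C_1(\epsilon_l+\epsilon_l^2)$ for
$l=k,\dots,1$. Summing over $l$, we get
$G_F(z,y)+\sum_{l\ge1}j_l^2\le C(j_0^2+\mu^2)$. Finally, (D1) and
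$S_F\ge|A_n|$ imply $j_0^2\lesssim d_F(z,z)$. Bound \eqref{Gbound} is clear from
the definition.
\end{proof}

\subsection{Construction of the test function}

For $\bv\in\bV$, we define the discrete mismatch
\[
w_i=w_i(\bv):=v_i-\Pi_i\bar v\in V_i .
\]
It vanishes on the elements that do not meet $\Ov$, because $\varphi_i=1$ there.
Moreover, $\|w_i\|\lesssim\|\bv\|$. We now fix $\bv$ and write
\[
\dot\bv:=-L_h\bv,\qquad\dot w_i:=w_i(\dot\bv),\qquad
\rho_i:=\dot v_i+\A_hv_i,\qquad N:=\|\bv\|.
\]
We shall compare the quantities
\begin{align*}
X_0^2&:=\sum_i\sum_F\varphi_i(x_F)\,d_F(v_i,v_i),&
X^2&:=\sum_i\sum_{F\in\F_i^o}\varphi_i(x_F)\|J_Fv_i\|_F^2,\\
Y_0^2&:=\sum_i\sum_Fd_F(w_i,w_i),&
Y^2&:=\sum_i\sum_{F\in\F_i^o}\|J_Fw_i\|_F^2,
\end{align*}
and we set $Z^2:=X^2+\delta^{-1}N^2$. By \eqref{inv}, replacing $x_F$ by a point
at distance $O(h)$ changes $X_0^2$ and $X^2$ by $O(\delta^{-1}N^2)$.

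Let $K\in\T_i$ have no face on $\partial\Omega_i$. Testing the definition of
$\dot\bv$ with $\Pi_i\rho_i$ on $K$, and using \eqref{inv} and \eqref{freeze},
we obtain
\begin{equation}\label{rho}
\|\rho_i\|_K\lesssim h^{-1/2}\sum_{F\subset\partial K}d_F(v_i,v_i)^{1/2}
+\|v_i\|_K .
\end{equation}

Let $a_i(v,z)$ be the form \eqref{form} with $J_Fv$ in place of $\hJ_F\bv$.
Integration by parts on the elements gives
\begin{equation}\label{split}
a_i(v,z)=\sum_Kb_K(v,z)+\sum_{F\in\F_i}b_F(v,z)+\sum_Fd_F(v,z)
+\Big(\big(A_0-\tfrac12\textstyle\sum_\nu\partial_\nu A_\nu\big)v,z\Big),
\end{equation}
with the skew-symmetric forms
\[
b_K(v,z):=\tfrac12\sum_\nu\big((A_\nu\partial_\nu v,z)_K
-(A_\nu\partial_\nu z,v)_K\big),\qquad
b_F(v,z):=\tfrac12\big((A_nv^+,z^-)_F-(A_nv^-,z^+)_F\big).
\]

\begin{lemma}[The weighted part]\label{lem:weight}
It holds that
\begin{align}
\sum_i(\varphi_iv_i,\dot v_i)+X_0^2&\le C\delta^{-1}N^2,\label{I}\\
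\sum_i\sum_{F\in\F_i^o}\varphi_i(x_F)G_F(v_i,\dot v_i)+X^2
&\le C(X_0^2+\delta^{-1}N^2),\label{II}\\
|(\Pi_i(\varphi_iv_i))_i|_J^2&\le C(X_0^2+\delta^{-1}N^2).\label{Jw}
\end{align}
\end{lemma}

\begin{proof}
The function $z:=\Pi_i(\varphi_iv_i)$ vanishes near $\Gamma_i$. Hence the donors
do not enter, and $(\varphi_iv_i,\dot v_i)=-a_i(v_i,z)$. On an element $K$ at
distance $O(h)$ from a point $x$, we have
\[
\|z-\varphi_i(x)v_i\|_K=\|\Pi_i((\varphi_i-\varphi_i(x))v_i)\|_K
\lesssim h\delta^{-1}\|v_i\|_K .
\]
Each local form in \eqref{split} is bounded by $Ch^{-1}$ times the local $L^2$
norms of its arguments. In each of them we may therefore replace $z$ by
$\varphi_i(x_K)v_i$ or $\varphi_i(x_F)v_i$, at a total cost of
$C\delta^{-1}N^2$. The skew-symmetric terms then vanish, and \eqref{I} follows.
The same replacement gives \eqref{Jw}.

For \eqref{II}, we apply \eqref{Gineq} to $(v_i,\dot v_i)$, multiply by
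$\varphi_i(x_F)$, and sum. If $F\in\F_i^o$ and $\varphi_i(x_F)>0$, the elements
adjacent to $F$ have no face on $\partial\Omega_i$, so \eqref{rho} applies.
\end{proof}

Next, we show that $\bar v$ can be transferred to any grid with an error
controlled by the \emph{weighted} jumps. For $K\in\T_i^o$, let
\[
N_K^2:=\sum_j\|v_j\|_{B_K^+}^2,\qquad
\xi_K:=\sum_j\varphi_j(x_K)\sigma_K(v_j)+h^{1/2}\delta^{-1}N_K .
\]
Since $\varphi_j^2\le\varphi_j$ and $h\le\delta$, we have
\begin{equation}\label{xi}
\sum_i\sum_{K\in\T_i^o}\xi_K^2\lesssim Z^2 .
\end{equation}

\begin{lemma}[Transfer between grids]\label{lem:transfer}
Let $g_i:=\Pi_i\bar v$, let $E_F:=\hJ_F\bv-J_Fw_i$ for $F\in\F_i$, and let
$R_i:=\sum_j\varphi_j\dot v_j+\A_hg_i$. For $K\in\T_i^o$ and each face $F$ of
$K$,
\[
h^{-1/2}\|\bar v-g_i\|_K+\|E_F\|_F+h^{1/2}\|R_i\|_K\lesssim\xi_K .
\]
\end{lemma}

\begin{proof}
Let $q_j$ be the polynomial of Lemma~\ref{lem:ball} for $v_j$, and let
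$q:=\sum_j\varphi_j(x_K)q_j$. We write
$\varphi_j=\varphi_j(x_K)+O(h/\delta)$ on $B_K$. For $|\alpha|\le k+1$, this
gives
\begin{equation}\label{blend}
h^{\frac{d-1}2+|\alpha|}\sup_{B_K}
\Big|\sum_j\varphi_j\partial^\alpha v_j-\partial^\alpha q\Big|\lesssim\xi_K .
\end{equation}
Since $g_i-q=\Pi_i(\bar v-q)$, the same bound holds for
$\partial^\alpha(g_i-q)$ on $K$ and on its neighbors across faces. This proves
the estimate for $\bar v-g_i$. It also proves the estimate for $E_F=J_Fg_i$ when
$F\not\subset\Gamma_i$. If $F\subset\Gamma_i$, we use the identity
\[
E_{F,l}=h^l\partial_n^l(g_i^--q)
-h^lI_F\Big(\sum_j\varphi_j\partial_n^lv_j-\partial_n^lq\Big).
\]
Finally,
\[
R_i=\sum_j\varphi_j\rho_j-\Big(\sum_j\varphi_j\A_hv_j-\A q\Big)+\A_h(g_i-q).
\]
The last two terms are bounded in $L^2(K)$ by $Ch^{-1/2}\xi_K$, by the estimates
above. Estimate \eqref{rho} applies to each element of $\T_j$ that meets
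$K\cap\{\varphi_j>0\}$. Therefore
\[
\|\varphi_j\rho_j\|_K\lesssim\big(\varphi_j(x_K)+h/\delta\big)
\big(h^{-1/2}\sigma_K(v_j)+N_K\big)\lesssim h^{-1/2}\xi_K .\qedhere
\]
\end{proof}

\begin{lemma}[The mismatch part]\label{lem:mismatch}
It holds that
\begin{align}
\sum_i(w_i,\dot w_i)+Y_0^2&\le C(ZY+\delta^{-1}N^2),\label{III}\\
\sum_i\sum_{F\in\F_i^o}G_F(w_i,\dot w_i)+Y^2&\le C(Y_0^2+Z^2),\label{IV}\\
|(\Pi_j(\varphi_jw_i))_j|_J^2&\le C(Y^2+\delta^{-1}N^2)
\qquad(1\le i\le M).\label{Jm}
\end{align}
\end{lemma}

\begin{proof}
We fix $i$ and write $w$, $g$, $R$ for $w_i$, $g_i$, $R_i$. We insert
$v_i=w+g$ in the definition of $\dot\bv$. For each $z\in V_i$ supported on the
elements of $\T_i^o$, we get
\begin{equation}\label{weq}
(\dot w,z)+a_i(w,z)=\Psi(z)-\sum_{F\in\F_i}(\Theta_FE_F,J_Fz)_F,\qquad
\Psi(z):=-(R,z)+\sum_{F\in\F_i}(A_nE_{F,0},\{z\})_F .
\end{equation}

\paragraph{Proof of \eqref{IV}.}
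We argue as for \eqref{rho}, and use Lemma~\ref{lem:transfer} for the right-hand
side of \eqref{weq}. For $K\in\T_i^o$, this gives
\[
\|\dot w+\A_hw\|_K\lesssim
h^{-1/2}\Big(\xi_K+\sum_{F\subset\partial K}d_F(w,w)^{1/2}\Big)+\|w\|_K .
\]
On the other elements $w=\dot w=0$. Now \eqref{IV} follows from \eqref{Gineq}
and \eqref{xi}.

\paragraph{A continuous approximation of $w$.}
Let $\phi$ be a smooth kernel supported in the unit ball with $\phi*q=q$ for all
$q\in\Pk$. With $\phi_h:=h^{-d}\phi(\cdot/h)$, we define
\[
\tw:=\chi\,(\phi_h*w),\qquad
\chi(x):=\min\{1,\dist(x,\Omega_i^c)/h\}.
\]
The function $\tw$ is Lipschitz continuous. It vanishes outside $\Omega_i$ and
at distance greater than $2h$ from $\Ov$, and $\|\tw\|\lesssim\|w\|$.

Let $K\in\T_j^o$ for any $j$, and let $p$ be the polynomial of
Lemma~\ref{lem:ball} for $w$ on $B_K$. If $B_K\subset\Omega_i$, then
$\tw-p=\phi_h*(w-p)$ on $B(x_K,3h)$. Otherwise $p=0$. In both cases, for
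$y\in\{w,\tw\}$ and with piecewise gradients,
\begin{equation}\label{wp}
h^{\frac{d-1}2}\sup_{B(x_K,3h)}\big(|y-p|+h|\nabla(y-p)|\big)
\lesssim\sigma_K(w).
\end{equation}
Writing $\varphi_j=\varphi_j(x_K)+O(h/\delta)$, we deduce
\[
h^{\frac{d-1}2}\sup_{B(x_K,3h)}|\varphi_jy-\varphi_j(x_K)p|\lesssim
\eta_K:=\varphi_j(x_K)\sigma_K(w)+h^{1/2}\delta^{-1}\|w\|_{B_K^+}.
\]
Suppose that $\varphi_jy$ does not vanish identically on $K$. Then every face
$F$ of $K$ is interior to $\Omega_j$. As $\Pi_j$ reproduces $p$, we obtain
\begin{equation}\label{cross}
h^{-1/2}\|(I-\Pi_j)(\varphi_jy)\|_K+\|\{(I-\Pi_j)(\varphi_jy)\}\|_F
+\|J_F\Pi_j(\varphi_jy)\|_F\lesssim\eta_K .
\end{equation}
Taking $y=w$ and summing the squares proves \eqref{Jm}.

\paragraph{Proof of \eqref{III}.}
We take $z=w$ in \eqref{weq}. By \eqref{split},
$a_i(w,w)\ge\sum_Fd_F(w,w)-C\|w\|^2$. Let $\zeta:=w-\tw$.
Lemma~\ref{lem:transfer} and \eqref{wp} give
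\[
\Big|\sum_F(\Theta_FE_F,J_Fw)_F\Big|+|\Psi(\zeta)|
\lesssim\sum_{K\in\T_i^o}\xi_K\sigma_K(w)\lesssim ZY .
\]
It remains to bound $\Psi(\tw)$. The function $\tw$ is continuous and vanishes
on $\partial\Omega_i$, and $E_{F,0}=J_{F,0}g$ on interior faces. Integration by
parts therefore yields
\begin{equation}\label{psi}
\Psi(\tw)=-\sum_j(\dot v_j,z_j)-(g,\A^*\tw),\qquad z_j:=\varphi_j\tw .
\end{equation}
Each $z_j$ is Lipschitz continuous and vanishes near $\partial\Omega_j$. Hence
\[
T_j:=(\dot v_j,z_j)+(v_j,\A^*z_j)
=(\rho_j,z_j)-\sum_{F\in\F_j}(A_nJ_{F,0}v_j,z_j)_F .
\]
We subtract the identity $(\dot v_j,\Pi_jz_j)+\B_j(\bv,\Pi_jz_j)=0$, and find
\[
T_j=(\rho_j,(I-\Pi_j)z_j)-\sum_{F\in\F_j}
\Big((A_nJ_{F,0}v_j,\{(I-\Pi_j)z_j\})_F+(\Theta_FJ_Fv_j,J_F\Pi_jz_j)_F\Big).
\]
Estimates \eqref{rho} and \eqref{cross}, together with
$h^{1/2}\sigma_K(v_j)\lesssim N_K$, imply
\[
|T_j|\lesssim\sum_{K\in\T_j^o}\big(\sigma_K(v_j)+h^{1/2}N_K\big)\eta_K
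\lesssim\sum_{K\in\T_j^o}\big(\xi_K\sigma_K(w)
+\delta^{-1}N_K\|w\|_{B_K^+}\big)\lesssim ZY+\delta^{-1}N^2 .
\]
Note that the factor $\varphi_j(x_K)$ in $\eta_K$ supplies the weight needed to
bound the jumps of $v_j$ by $Z$.

By the product rule,
$\sum_j(v_j,\A^*z_j)=(\bar v,\A^*\tw)+O(\delta^{-1}N^2)$. Thus \eqref{psi}
becomes
\[
\Psi(\tw)=(\bar v-g,\A^*\tw)_{\Omega_i}+O(ZY+\delta^{-1}N^2).
\]
Since $\bar v-g$ is orthogonal to $V_i$,
\[
(\bar v-g,\A^*\tw)_{\Omega_i}
=(\bar v-g,(I-\Pi_i)\A_h^*w)_{\Omega_i}-(\bar v-g,\A_h^*\zeta)_{\Omega_i}.
\]
The first term is $O(N^2)$ by \eqref{freeze}. The second is $O(ZY)$ by
Lemma~\ref{lem:transfer} and \eqref{wp}. Summation over $i$ completes the proof.
\end{proof}

\medskip\noindent{\bf Proof of Theorem~\ref{thm:main}.}
For $\kappa,\theta\in(0,1]$, define the symmetric bilinear forms
\begin{align*}
\E_1(\bv,\by)&:=\sum_i\Big((\varphi_iv_i,y_i)
+\kappa\sum_{F\in\F_i^o}\varphi_i(x_F)G_F(v_i,y_i)\Big),\\
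\E_2(\bv,\by)&:=\sum_i\Big((w_i(\bv),w_i(\by))
+\kappa\sum_{F\in\F_i^o}G_F(w_i(\bv),w_i(\by))\Big).
\end{align*}
Let $\E:=\E_1+\theta\E_2$, and define $H$ by $(H\bv,\by)=\E(\bv,\by)$. Then
$\B(\bv,H\bv)=-\E(\bv,\dot\bv)$.

We first fix $\kappa$. By \eqref{Gbound} and \eqref{inv}, for small $\kappa$,
\begin{equation}\label{lower}
\E_1(\bv,\bv)\ge\tfrac12\sum_i(\varphi_iv_i,v_i)-Ch\delta^{-1}N^2,\qquad
\E_2(\bv,\bv)\ge\tfrac12\sum_i\|w_i\|^2 .
\end{equation}
We add $\kappa$ times \eqref{II} to \eqref{I}, and $\kappa$ times \eqref{IV} to
\eqref{III}. After reducing $\kappa$ if necessary and applying the Young
inequality to $ZY$, we obtain
\begin{align*}
\E_1(\bv,\dot\bv)+\tfrac12X_0^2+\kappa X^2&\le C\delta^{-1}N^2,\\
\E_2(\bv,\dot\bv)+\tfrac12Y_0^2+\tfrac\kappa2Y^2
&\le C_2(X^2+\delta^{-1}N^2).
\end{align*}
We now choose $\theta:=\min\{1,\kappa/(2C_2)\}$. The dissipation of the weighted
part then absorbs the error of the mismatch part, and
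\begin{equation}\label{key}
\B(\bv,H\bv)\ge c\,(X_0^2+X^2+Y_0^2+Y^2)-C\delta^{-1}N^2 .
\end{equation}

The upper bound in \eqref{equiv} follows from \eqref{Gbound} and \eqref{inv}.
For the lower bound, the identity $v_i=w_i+\Pi_i\bar v$ gives
\[
N^2\le2\sum_i\|w_i\|^2+2M\sum_j(\varphi_jv_j,v_j).
\]
We combine this with \eqref{lower} and take $c_0$ small.

It remains to bound the two seminorms in \eqref{garding}. On the faces of the
elements in $\T_i^o$, we have $\hJ_F\bv=J_Fw_i+E_F$. On all other faces,
$\varphi_i(x_F)=1$. By Lemma~\ref{lem:transfer},
$|\bv|_{\hJ}^2\lesssim X_0^2+Y^2+Z^2$. Next, the definition of $\E$ shows that
the test function is
\begin{equation}\label{test}
(H\bv)_j=\Pi_j(\varphi_jv_j)
+\theta\Big(w_j-\Pi_j\big(\varphi_j\textstyle\sum_iw_i\big)\Big)+r_j ,
\end{equation}
where $\mathbf r\in\bV$ represents the terms containing $G_F$. By \eqref{Gbound}
and \eqref{inv}, $|(\mathbf r,\by)|\lesssim h^{1/2}(X+Y)\|\by\|$. Hence
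$|\mathbf r|_J\lesssim h^{-1/2}\|\mathbf r\|\lesssim X+Y$. Together with
\eqref{Jw} and \eqref{Jm}, this gives
\[
|H\bv|_J^2\lesssim X_0^2+X^2+Y_0^2+Y^2+\delta^{-1}N^2 .
\]
Inserting both bounds in \eqref{key} proves \eqref{garding}.\qed

\medskip\noindent{\bf Proof of Corollary~\ref{cor:stab}.}
Testing \eqref{scheme} with $H\bu$ and applying the Gronwall inequality gives
\eqref{dep}.

For the remaining claims, we equip $\bV$ with the inner product $\E$. By
Theorem~\ref{thm:main}, there is $\omega=C/\delta$ such that
$L_0:=-L_h-\omega I$ satisfies $\E(L_0\bv,\bv)\le0$. In case (i), von Neumann's
theorem \cite[Sect.~IV.11]{HW} gives
\[
\|R(-\tau L_h)\|_\E\le\sup_{\operatorname{Re}z\le\tau\omega}|R(z)| .
\]
The right-hand side is at most $1+C\tau\omega$ for small $\tau\omega$, because
$R'$ is bounded on a half-plane $\operatorname{Re}z\le c$.

In case (ii), we use the following known result. If $\E(L_0\bv,\bv)\le0$ for all
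$\bv$ and $\tau\|L_0\|_\E$ is below an absolute constant, then
$\|R(\tau L_0)\|_\E\le1$ for degree $3$ \cite{Tadmor}, and
$\|R(\tau L_0)^2\|_\E\le1$ for degree $4$ \cite{SunShu}. Inverse estimates give
$\|L_0\|_\E\lesssim h^{-1}$. Since $R^2$ is a polynomial, it follows that
$\|R(-\tau L_h)^2\|_\E\le1+C\tau\omega$ and $\|R(-\tau L_h)\|_\E\le C$ for
$\tau\le ch$. In both cases, \eqref{equiv} completes the proof.\qed

\section{Convergence analysis}\label{sec:conv}

Let $\pi_i:=\Pi_iU$ and $\boldsymbol\pi:=(\pi_i)_i$. We abbreviate
$\|U\|_*:=\|U\|_{L^\infty(0,T;W^{k+1,\infty}(\Omega))}$.

\begin{lemma}[Consistency]\label{lem:cons}
For almost every $t$ and all $\bz\in\bV$,
\[
\Big|\B(\boldsymbol\pi,\bz)-\sum_i(\A U,z_i)\Big|
\lesssim h^{k+\frac12}\|U\|_*\big(|\bz|_J+\|\bz\|\big).
\]
\end{lemma}

\begin{proof}
We integrate by parts on each element and use $A_nU=\Phi U$ on $\partial\Omega$.
For $z\in V_i$, this yields
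\begin{multline*}
\B_i(\boldsymbol\pi,z)-(\A U,z)=(\pi_i-U,\A_h^*z)_{\Omega_i}
+(\pi_i-U,\Phi^\top z)_{\partial\Omega_i\cap\partial\Omega}\\
+\sum_{F\in\F_i}\Big(
\big(\pi_i^--U-\tfrac12\hJ_{F,0}\boldsymbol\pi,A_nJ_{F,0}z\big)_F
+(\hJ_F\boldsymbol\pi,\Theta_FJ_Fz)_F\Big).
\end{multline*}
By orthogonality and \eqref{freeze}, the first term is
$O(h^{k+1}\|U\|_*\|z\|)$. On each element, we have
$h^{|\alpha|}|\partial^\alpha(\pi_j-U)|\lesssim h^{k+1}\|U\|_*$ for
$|\alpha|\le k$. On a face $F\subset\Gamma_i$,
\[
\hJ_{F,l}\boldsymbol\pi=h^l\Big(\partial_n^l(\pi_i^--U)+(I-I_F)\partial_n^lU
+I_F\sum_j\varphi_j\partial_n^l(U-\pi_j)\Big).
\]
To bound the middle term, we subtract from $U$ its Taylor polynomial of degree
$k$ at $x_F$. It follows that the first argument of every face term is pointwise
$O(h^{k+1}\|U\|_*)$. The total measure of the faces is $O(h^{-1})$. The second
arguments are controlled by $|\bz|_J$, thanks to \eqref{bc} and \eqref{inv}. The
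Cauchy--Schwarz inequality gives the claim.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:err}.}
The function $\be:=\boldsymbol\pi-\bu$ satisfies $\be(0)=0$ and
\[
(\partial_t\be,\bz)+\B(\be,\bz)=\B(\boldsymbol\pi,\bz)-\sum_i(\A U,z_i)
\qquad\forall\bz\in\bV .
\]
We take $\bz=H\be$ and use Lemma~\ref{lem:cons}. After the Young inequality, the
term $|H\be|_J^2$ is absorbed by \eqref{garding}. We are left with
\[
\frac d{dt}\E(\be,\be)\le C\delta^{-1}\E(\be,\be)+Ch^{2k+1}\|U\|_*^2 .
\]
The result follows from the Gronwall inequality, \eqref{equiv}, and the bound
$\|U-\pi_i\|_{\Omega_i}\lesssim h^{k+1}\|U\|_*$.\qed

\section{A counterexample for the plain upwind method}\label{sec:counter}

We now prove Theorem~\ref{thm:counter}. The mechanism is the following. One grid
supports a rough stationary field that the upwind flux does not damp. The other
grid cannot represent this field, and is driven by it for all time.

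\paragraph{The grids.}
On $\Omega=(\R/\mathbb Z)^2$, with coordinates $(x,y)$, consider
\[
\partial_tp+\operatorname{div}v=0,\qquad\partial_tv+\nabla p=0 .
\]
Let $\Omega_1:=\{0<x<\frac34\}$ and $\Omega_2:=\{\frac12<x<\frac54\}$.
Assumption~\ref{ass:overlap} holds with $\delta=\frac1{12}$. For an integer
$N\ge2$, let $\ell:=1/(4N)$. The mesh $\T_1$ consists of squares of side $\ell$.
The mesh $\T_2$ consists of such squares, each cut along the same diagonal. Thus
$h=\sqrt2\,\ell$. We take $I_F=I$.

\paragraph{The initial datum.}
Let $\psi$ be continuous and piecewise linear on $\T_2$, with
$\psi(0,j\ell)=\frac\ell2(-1)^{j+1}$ and $\psi=0$ at all other vertices. Let
$\bu^0$ have the components $u_1^0:=0$ and
$u_2^0:=(0,\partial_y\psi,-\partial_x\psi)$. Then $\|\bu^0\|^2$ is a fixed
multiple of $\ell$. The pressure and the normal velocity of $u_2^0$ have no
jumps, so $A_nJ_{F,0}u_2^0=|A_n|J_{F,0}u_2^0=0$. Hence the second component of
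$L_h\bu^0$ vanishes. On the line $x=0$, the incoming datum $p+v_x$ supplied to
the first grid equals $(-1)^j$ in row $j$.

\paragraph{A half-line problem.}
Consider functions on $\T_1$ whose values in column $i\ge1$ and row $j$ are
\[
p+v_x=(-1)^j\alpha_i,\qquad v_x-p=(-1)^j\beta_i,\qquad v_y=0 .
\]
Their squared norm is $\frac\ell2\sum_i(\alpha_i^2+\beta_i^2)$. The vertical
fluxes contribute $-2p/\ell$ to $\partial_tp$, and nothing to $\partial_tv$. In
the time variable $s=t/\ell$, and with the donor held at $u_2^0$, the scheme on
a semi-infinite grid reads
\begin{equation}\label{half}
\alpha_i'=\alpha_{i-1}-2\alpha_i+\beta_i,\qquad
\beta_i'=\beta_{i+1}-2\beta_i+\alpha_i\qquad(i\ge1),\qquad\alpha_0=1 .
\end{equation}
We write this as $W'=\Lambda W+b$, $W(0)=0$, in the space of square-summable
pairs of sequences. The operator $\Lambda+2I$ is the sum of two contractions, so
$\|e^{s\Lambda}\|\le1$.

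Let $S\ge1$ and $Q:=\sup_{s\le S}\|W(s)\|$. From
$W(s+S)=W(s)+e^{s\Lambda}W(S)$, we get $\|W(s)\|\le Q(1+s/S)$ for all $s\ge0$.
With $\mu:=1/S$, the element
$\widehat W:=\mu\int_0^\infty e^{-\mu s}W(s)\,ds$ therefore satisfies
\[
\|\widehat W\|\le2Q,\qquad(\mu-\Lambda)\widehat W=b .
\]
Substitution shows that the unique square-summable solution of this equation is
$\alpha_i=\lambda^i$, $\beta_i=\lambda^{i+1}$, where $\lambda\in(0,1)$ solves
$\lambda+\lambda^{-1}=2+\mu$. Since $\lambda\ge\frac13$ and
$(1-\lambda)^2=\mu\lambda\le\mu$, we find
$\|\widehat W\|^2\ge\lambda^2/(1-\lambda^2)\ge c\mu^{-1/2}$. Thus
\begin{equation}\label{growth}
\sup_{0\le s\le S}\|W(s)\|\ge cS^{1/4}\qquad(S\ge1).
\end{equation}

\paragraph{The coupled problem.}
The boundary $\Gamma_2$ is $N$ columns away from the line $x=0$, and each
application of $L_h$ enlarges the support by at most one column. By induction,
for $1\le r\le N-1$, the element $(-\ell L_h)^r\bu^0$ has second component zero
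and first component given by $\Lambda^{r-1}b$. Thus the first component of
$e^{-s\ell L_h}\bu^0$ and the function on $\T_1$ given by $W(s)$ have the same
Taylor coefficients in $s$ up to order $N-1$.

The operators $\ell L_h$ and $\Lambda$ are bounded independently of $N$. For
$s\le\varepsilon N$ and a small fixed $\varepsilon$, both Taylor remainders are
therefore bounded by
\[
C\ell^{1/2}\sum_{r\ge N}\frac{(C\varepsilon N)^r}{r!}\le C\ell^{1/2}2^{-N}.
\]
We also require $\varepsilon\le4T$, so that $t=s\ell\le T$. For large $N$,
estimate \eqref{growth} with $S=\varepsilon N$ gives
\[
\sup_{0\le t\le T}\frac{\|e^{-tL_h}\bu^0\|}{\|\bu^0\|}
\ge c(\varepsilon N)^{1/4}-C2^{-N}\ge c_Th^{-1/4}.
\]
This proves Theorem~\ref{thm:counter}.\qed

\begin{remark}
On the same grids, the Rusanov flux satisfies (D2), and the method is uniformly
stable by Corollary~\ref{cor:stab}.
\end{remark}

\section{Conclusions}\label{sec:concl}

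For overlaps of fixed width, we have answered the question of mesh-uniform
stability of flux-coupled overset DG methods for linear symmetric hyperbolic
systems. The standard upwind method is not uniformly stable in general. It is
stable, and converges with order $k+\frac12$, when the faces near the overlap
are uniformly noncharacteristic. A jump penalty on the other faces gives the
same conclusions for every system. The estimates come from the test function
\eqref{test}, in which a projected weight supplies the dissipation needed to
control the mismatch between the grids.

Theorem~\ref{thm:counter} does not show that the penalty is needed for every
system with characteristic faces. For example, we do not know whether plain
upwinding suffices for acoustics when all grids are simplicial. Overlaps of
width $O(h)$, bounds that are uniform in time, moving or curved grids, and
nonlinear systems are also not covered here.

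\begin{thebibliography}{99}\small

\bibitem{ABH} J.~B. Angel, J.~W. Banks, and W.~D. Henshaw. High-order upwind
schemes for the wave equation on overlapping grids: Maxwell's equations in
second-order form. \emph{J. Comput. Phys.} 352, 2018.

\bibitem{AM} B. Ayuso and L.~D. Marini. Discontinuous Galerkin methods for
advection-diffusion-reaction problems. \emph{SIAM J. Numer. Anal.} 47, 2009.

\bibitem{BDG} L. Beir\~ao da Veiga, F. Dassi, and S. G\'omez. SUPG-stabilized
time-DG finite and virtual elements for the time-dependent advection--diffusion
equation. arXiv:2410.13635, 2024.

\bibitem{Burman} E. Burman. Ghost penalty. \emph{C. R. Math. Acad. Sci. Paris}
348, 2010.

\bibitem{CS} X.-C. Cai and M. Sarkis. A restricted additive Schwarz
preconditioner for general sparse linear systems. \emph{SIAM J. Sci. Comput.}
21, 1999.

\bibitem{CH} G. Chesshire and W.~D. Henshaw. Composite overlapping meshes for
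the solution of partial differential equations. \emph{J. Comput. Phys.} 90, 1990.

\bibitem{Galbraith} M.~C. Galbraith, J.~A. Benek, P.~D. Orkwis, and M.~G.
Turner. A discontinuous Galerkin Chimera scheme. \emph{Comput. Fluids} 98, 2014.

\bibitem{GLWN} J. Glaubitz, J. Lampert, A.~R. Winters, and J. Nordstr\"om.
Towards provable energy-stable overset grid methods using sub-cell
summation-by-parts operators. Preprint, 2025.

\bibitem{HW} E. Hairer and G. Wanner. \emph{Solving Ordinary Differential
Equations II}. Springer, 2nd edition, 1996.

\bibitem{JP} C. Johnson and J. Pitk\"aranta. An analysis of the discontinuous
Galerkin method for a scalar hyperbolic equation. \emph{Math. Comp.} 46, 1986.

\bibitem{KNG} D.~A. Kopriva, J. Nordstr\"om, and G.~J. Gassner. On the
theoretical foundation of overset grid methods for hyperbolic problems:
well-posedness and conservation. \emph{J. Comput. Phys.} 448, 2022.

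\bibitem{KWN} D.~A. Kopriva, A.~R. Winters, and J. Nordstr\"om. Energy bounds
for discontinuous Galerkin spectral element approximations of well-posed overset
grid problems for hyperbolic systems. \emph{J. Comput. Phys.} 520, 2025.

\bibitem{Munz} C.-D. Munz, P. Omnes, R. Schneider, E. Sonnendr\"ucker, and
U. Vo\ss. Divergence correction techniques for Maxwell solvers based on a
hyperbolic model. \emph{J. Comput. Phys.} 161, 2000.

\bibitem{OP} F. Olsson and N.~A. Petersson. Stability of interpolation on
overlapping grids. \emph{Comput. Fluids} 25, 1996.

\bibitem{Sharan} N. Sharan, C. Pantano, and D.~J. Bodony. Time-stable overset
grid method for hyperbolic problems using summation-by-parts operators.
\emph{J. Comput. Phys.} 361, 2018.

\bibitem{SK} Y. Shizuta and S. Kawashima. Systems of equations of
hyperbolic-parabolic type with applications to the discrete Boltzmann equation.
\emph{Hokkaido Math. J.} 14, 1985.

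\bibitem{Starius} G. Starius. On composite mesh difference methods for
hyperbolic differential equations. \emph{Numer. Math.} 35, 1980.

\bibitem{Steger} J.~L. Steger, F.~C. Dougherty, and J.~A. Benek. A Chimera grid
scheme. In \emph{Advances in Grid Generation}, ASME, 1983.

\bibitem{SunShu} Z. Sun and C.-W. Shu. Stability of the fourth order
Runge--Kutta method for time-dependent partial differential equations.
\emph{Ann. Math. Sci. Appl.} 2, 2017.

\bibitem{Tadmor} E. Tadmor. From semidiscrete to fully discrete: stability of
Runge--Kutta schemes by the energy method. II. In \emph{Collected Lectures on
the Preservation of Stability under Discretization}, SIAM, 2002.

\bibitem{Villani} C. Villani. Hypocoercivity. \emph{Mem. Amer. Math. Soc.} 202,
2009.

\end{thebibliography}
\end{document}
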